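# Sampling noisy photons in an arbitrary interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider boson sampling with single photons in $m$ modes, where each photon survives with probability $\eta$ and each on/off detector has dark count probability $\nu$. We prove that for every interferometer the output can be sampled classically within total variation distance $\epsilon$ in quasi-polynomial $(m/\epsilon)^{O(\ln (m/\epsilon))}$ time, provided $\eta \le \gamma \nu^{9/10}$ for an absolute constant $\gamma>0$. For fixed noise parameters and arbitrary interferometers, efficient simulation was previously known under the phase space condition $\eta \le \nu$. It follows that this condition is not necessary for quasi-polynomial simulation, even up to a constant factor: a constant fraction of the photons may survive while $\nu/\eta$ is as small as we please. The algorithm is a recursion for conditional one-photon correlations that contracts in mean square.

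*Key words:* boson sampling, permanent, dark counts, algorithm, correlation decay.

## 1. Introduction and main results

Sampling the output of a linear optical network fed with single photons is believed to be computationally hard [AA13], and the evidence for hardness survives the loss of a few photons [AB16]. When a constant fraction of the photons is lost, efficient classical algorithms are known for special networks, notably sparse ones [Oh24] and random ones [GJ26], [Li26], [AM26]. Whether some other network stays hard is open, see [Li26].

For an arbitrary network and noise that does not depend on its size, the best sufficient condition known to us is due to Rahimi-Keshari, Ralph and Caves [R+16]: the probability of a random count in a detector should be at least the probability that a photon survives. They show that this is exactly the range where their phase space distributions are non-negative, and they leave open whether other methods can go further. In this paper we show that they can.

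**(1.1) The model.** Let $U=(u_{ji})$ be an $m\times m$ unitary matrix, $m \ge 2$. For $k, N\in\mathbb Z_+^m$, let $U_{N,k}$ be obtained by repeating the $j$-th row of $U$ exactly $N_j$ times and the $i$-th column exactly $k_i$ times. If $k_i$ photons enter the $i$-th input, then the vector $N$ of photon numbers at the outputs has distribution
$$P(N\mid k)=\frac{|\operatorname{per} U_{N,k}|^2}{N!\,k!},\qquad\text{where } k!=k_1!\cdots k_m!, \tag{1.1.1}$$
on the set $\sum_j N_j=\sum_i k_i$.

We send one photon into each of the inputs $1,\dots,n$ and leave the other inputs empty. Given $N$, the detectors act independently: the $j$-th is *silent* with probability
$$(1-\nu)(1-\eta)^{N_j}$$
and *clicks* otherwise. We call $\eta\in[0,1]$ the *transmission* and $\nu\in[0,1]$ the *dark count probability*. The resulting distribution on $\{0,1\}^m$ is denoted by $\mathcal D(U,n,\eta,\nu)$. The condition of [R+16] reads $\eta\le\nu$.

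Running times count operations with real numbers, including elementary functions and uniform random draws.

**(1.2) Theorem.** *There are an absolute constant $\gamma>0$ and a randomized algorithm with the following property. Given any unitary $U$, any $n\le m$, any $0<\epsilon<1$, and $\eta,\nu$ such that*
$$\eta\ \le\ \gamma\,\nu^{9/10},$$
*the algorithm samples from a distribution within total variation distance $\epsilon$ of $\mathcal D(U,n,\eta,\nu)$ in $(m/\epsilon)^{O(\ln(m/\epsilon))}$ time.*

Let us fix an arbitrarily small $0<\alpha<1$. The theorem applies to $\nu=\alpha\eta$ as soon as $\eta\le\gamma^{10}\alpha^9$, and this bound does not depend on $m$, $n$ or $U$. If $m=O(n)$, then a linear number of photons is detected and the expected number of dark counts is only an $O(\alpha)$ fraction of that number.

The theorem has limits. It does not settle the case $\nu=0$ of pure loss, and it does not treat detectors that resolve photon numbers. The constant $\gamma$ that the proof gives is too small to bear on present experiments, and we do not expect the exponent $9/10$ to be optimal.

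Neither the losses nor the detectors have to be uniform. A lossy network with $n$ occupied inputs and $m$ detectors is described by an $m\times n$ transfer matrix $G$ of operator norm $\|G\|\le 1$. If the dark count probabilities are $\nu_1,\dots,\nu_m$, then all detectors in a set $J$ are silent with probability
$$\operatorname{per}\,(I-G_J^{*}G_J)\ \prod_{j\in J}(1-\nu_j), \tag{1.2.1}$$
where $G_J$ consists of the rows of $G$ indexed by $J$. These probabilities determine the distribution of clicks.

**(1.3) Theorem.** *If $\|G\|^2\le\gamma\,(\min_j\nu_j)^{9/10}$, then the distribution defined by (1.2.1) can be sampled within total variation distance $\epsilon$ in $((m+n)/\epsilon)^{O(\ln((m+n)/\epsilon))}$ time.*

Section 2 compares these results with earlier work. In Section 3, we refine the outcome of each detector to a *label*. In Section 4, we construct a recursion for correlations conditioned on labels and prove that it contracts. In Section 5, we describe the sampler and prove Theorems 1.2 and 1.3.

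## 2. Connections and applications

**(2.1) Other algorithms.** Oszmaniec and Brod [OB18] and García-Patrón, Renema and Shchesnovich [G+19] handle every interferometer without dark counts, but only when $o(\sqrt n)$ photons survive. The phase space method of [R+16] was extended to approximate sampling with Gaussian inputs in [Q+20]. Oh [Oh24] uses percolation for networks of maximum degree $\Delta$ when $\eta<1/\Delta^2$.

Truncation of high order interference at constant loss was proposed in [R+18]. Go and Jeong [GJ26], Lim [Li26], and Angrisani and Mhiri [AM26] have recently obtained polynomial time samplers for every fixed $\eta<1$ and Haar random $U$. The last paper also gives a quasi-polynomial sampler when the ideal output has polynomially bounded $\chi^2$-divergence from the uniform distribution. These results need far less noise than Theorem 1.2, but they rely on the output being nearly flat. We assume nothing about $U$.

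Our algorithm is in the tradition of the correlation decay method [We06], [B+07], where a recursion for ratios of partition functions is cut off at logarithmic depth. The usual worst-case bound on the error would lose the $\ell^1$ norms of the rows of $U$, which can be as large as $\sqrt m$. We instead average squared errors over the distribution being sampled, and then multiplication by $U$ costs nothing.

**(2.2) Thermal noise.** Suppose that the on/off detectors are perfect, but every mode passes through a thermal loss channel that has transmission $\eta$ and adds $\theta$ photons on average. A mode that held $N$ photons is then silent with probability
$$\frac1{1+\theta}\left(1-\frac{\eta}{1+\theta}\right)^N .$$
Hence Theorem 1.2 applies whenever $\eta\le\gamma\theta^{9/10}$. The channel breaks entanglement only if $\eta\le\theta$, see [Ho08]. Thus there are fixed channels that do not break entanglement and yet make this experiment simulable for every interferometer.

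## 3. Labels

**(3.1) Parameters.** We assume that $\eta>0$. Let $0<c<1$ be a small absolute constant, to be chosen in Section 4. We define $\beta$ by $\eta=c\beta^{9/2}$ and put
$$\theta=\beta^2,\qquad \tau=c\beta^{3/2},\qquad \zeta=\frac{\beta^3}{1-\beta^5},\qquad a=\frac{\theta}{1+\theta},\qquad b=\frac{\theta(1+\theta-\tau)}{\tau}.$$
We choose $\gamma$ after $c$. Since $\beta\le(\gamma/c)^{2/9}$, we may assume that $\beta$ is as small as needed. In particular,
$$a\le\beta^2\qquad\text{and}\qquad \frac{\sqrt\beta}{2c}\le b\le\frac12 . \tag{3.1.1}$$
The letter $C$ denotes absolute constants that do not depend on $c$ or $\beta$.

Define $\nu_0$ by $1-\nu_0=(1-5\beta^5)(1-\beta^5)$. Then
$$\nu_0\le 6\beta^5\le 6(\gamma/c)^{10/9}\,\nu\le\nu .$$
Independent dark counts can be added to a sample afterwards, so it suffices to sample $\mathcal D(U,n,\eta,\nu_0)$.

As is customary in phase space arguments, we first move a part of the noise from the detectors to the sources. Let $g_\theta(k)=\theta^k/(1+\theta)^{k+1}$ be the geometric distribution with mean $\theta$. Then $(1+\tau\,\partial/\partial\theta)\,g_\theta(k)$ is a probability distribution proportional to $a^k(k+b)$.

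**(3.2) Lemma.** *Let $k_1,\dots,k_m$ be independent, with distributions proportional to $a^k(k+b)$ for $i\le n$ and to $a^k$ for $i>n$. Draw $N$ from (1.1.1). Given $N$, let the detectors be independent, the $j$-th being silent with probability $(1-5\beta^5)(1-\zeta)^{N_j}$. Then the clicks have distribution $\mathcal D(U,n,\eta,\nu_0)$. Moreover,*
$$\mathbf E N_j\le1\qquad\text{and}\qquad \mathbf P(N_j>L)\le2\beta^L\quad\text{for all } L\ge0. \tag{3.2.1}$$

*Proof.* We use the MacMahon master theorem in the form
$$\sum_{N,k}P(N\mid k)\,y^Nx^k=\det(I-XU^*YU)^{-1},$$
where $X$ and $Y$ are the diagonal matrices with diagonals $x$ and $y$, cf. [C+22]. Both sides are the sum of the traces of the symmetric powers of $XU^*YU$. With $T=\operatorname{diag}(t_1,\dots,t_m)$, it gives
$$\mathbf E\prod_j(1-y_j)^{N_j}=\prod_{i\le n}\Bigl(1+\tau\frac{\partial}{\partial t_i}\Bigr)\det\bigl(I+(\theta I+T)U^*YU\bigr)^{-1}\Big|_{T=0}. \tag{3.2.2}$$

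Let $y_j=\zeta$ for $j\in J$ and $y_j=0$ otherwise. Then $U^*YU=\zeta\Pi$, where $\Pi$ is a projection of rank $|J|$. Since $1+\theta\zeta=(1-\beta^5)^{-1}$, we have
$$I+\zeta(\theta I+T)\Pi=(I+\beta^3T\Pi)(I+\theta\zeta\Pi).$$
As $\tau\beta^3=\eta$, all detectors in $J$ are silent with probability
$$(1-\nu_0)^{|J|}\prod_{i\le n}\Bigl(1+\eta\frac{\partial}{\partial t_i}\Bigr)\det(I+T\Pi)^{-1}\Big|_{T=0}. \tag{3.2.3}$$
The input of Section 1.1 is the case $\theta=0$, $\tau=1$ of (3.2.2). Taking $y_j=\eta$ on $J$ there, we get the same value (3.2.3). By inclusion-exclusion, the two distributions of clicks coincide.

For a single output, (3.2.2) shows that $\mathbf EN_j\le\theta+\tau\le 1$. It also shows that the generating function of $N_j$ is rational, with its only pole at $1+1/\theta$. We may therefore evaluate it at $1+1/\beta$. Using $\sum_i|u_{ji}|^2=1$, we get
$$\mathbf E\,(1+1/\beta)^{N_j}\le\sum_{r\ge0}\frac{(\tau/\beta)^r}{(1-\beta)^{r+1}}\le2,$$
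and the Markov inequality finishes the proof. ∎

From now on we work with the experiment of Lemma 3.2. We encode a detector outcome that has probability $q_N$ in the presence of $N$ photons by the series $\sum_N q_Nt^N/N!$. With $z=1-\zeta$, silence is encoded by $(1-5\beta^5)e^{zt}$ and the sure event by $e^t$. We will decompose these series into products of linear factors.

**(3.3) Output labels.** A *regular label of length* $M\ge0$ is a sequence $\sigma\in\{1/2,\,3/2\}^M$. We associate with it the polynomial
$$p_\sigma(t)=\prod_{r=1}^M(t+\sigma_r\beta M).$$
There is also one *exceptional label*, with the polynomial $t+\delta$, where $\delta$ is specified below. We denote a label and its polynomial by the same letter $p$, but different sequences count as different labels.

**(3.4) Lemma.** *There are $\delta\in[\beta^2/2,\,2\beta^2]$ and non-negative weights $\lambda_0(p)\le\lambda(p)$ such that*
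$$\sum_p\lambda_0(p)\,p(t)=(1-5\beta^5)e^{zt}\qquad\text{and}\qquad\sum_p\lambda(p)\,p(t)=e^t. \tag{3.4.1}$$
*The weight $\lambda$ of a regular label depends only on its length $M$. It is at least $1/3$ for $M=1$ and equals $2^{-M}(1-\beta)e^{-\beta M}/M!$ for $M\ge2$. The weight $\lambda$ of the exceptional label is at most $2\beta^3$.*

*Proof.* Jensen's form of the Abel identity [Je02] states that
$$\sum_{r\ge0}\frac{(x+yr)^r}{r!}e^{-x-yr}=\frac1{1-y}\qquad\text{for } x\ge 0,\ 0\le y<1 .$$
Applying it with $y=\beta z$ and $x=yN$ to the coefficient of $t^N$, we obtain
$$e^{zt}=\sum_{M\ge0}A_M(z)\,(t+\beta M)^M,\qquad\text{where}\quad A_M(z)=(1-\beta z)\frac{(ze^{-\beta z})^M}{M!}.$$
The same holds with $z$ replaced by $1$.

Let $D_M=A_M(1)-(1-5\beta^5)A_M(z)$. For $M\ge1$, the function $A_M$ increases on $(0,1]$, since its logarithmic derivative at $x$ is $M(1/x-\beta)-\beta/(1-\beta x)>0$. Hence $D_M\ge0$ for $M\ge1$. Also, $D_1=\beta^3(1+O(\beta))$.

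The coefficient $D_0$ is negative, and we combine it with $D_1$. We have $A_0(x)+\beta A_1(x)=\phi(\beta x)$, where $\phi(y)=(1-y)(1+ye^{-y})$ and $\phi'(y)=-4y+O(y^2)$. Therefore,
$$D_0+\beta D_1=\phi(\beta)-\phi(\beta z)+5\beta^5\phi(\beta z)=\beta^5(1+O(\beta)).$$
Thus $D_0+D_1(t+\beta)=D_1(t+\delta)$ with $\delta=\beta^2(1+O(\beta))$.

The average of $p_\sigma$ over all $\sigma$ of length $M$ is $(t+\beta M)^M$. For such $\sigma$, we put
$$\lambda_0=2^{-M}(1-5\beta^5)A_M(z),$$
and we put $\lambda=\lambda_0$ if $M\le1$ and $\lambda=2^{-M}A_M(1)$ if $M\ge2$. For the exceptional label, we put $\lambda_0=0$ and $\lambda=D_1$. These weights satisfy (3.4.1) and the stated bounds. ∎

By (3.4.1), a detector that receives $N$ photons can be operated in two stages. It first draws a label $p$ with probability $\lambda(p)\,p^{(N)}(0)$. It then stays silent with probability $\lambda_0(p)/\lambda(p)$. The second stage does not involve $N$, so *it suffices to sample the labels*.

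**(3.5) Input labels and states.** For $i\le n$, an *input label* $w_i$ is one of the two functions
$$a^k(k+b/2)\qquad\text{and}\qquad a^k(k+3b/2).$$
For $i>n$, the only label is $w_i(k)=a^k$. We draw the pairs $(w_i,k_i)$ independently, with probability proportional to $w_i(k_i)$. Then $k_i$ has the distribution required in Lemma 3.2.

A *state* is a tuple $s=(p_1,\dots,p_m;\,w_1,\dots,w_m)$, where each $w_i$ is an input label and each $p_j$ is either an output label or the series $e^t$. The latter means that the $j$-th detector has not been read yet. We write
$$\prod_jp_j(t_j)=\sum_Np_Nt^N,\qquad w(k)=\prod_iw_i(k_i),\qquad Z(s)=\sum_{N,k}N!\,p_N\,w(k)\,P(N\mid k).$$

For $0\le h\le m$, let $\mathbf P_h$ be the joint distribution of all input labels and the first $h$ output labels. We regard it as a distribution on the states with $p_j=e^t$ for $j>h$. By construction,
$$\mathbf P_h(s)\quad\text{is proportional to}\quad Z(s)\prod_{j\le h}\lambda(p_j). \tag{3.5.1}$$

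## 4. The recursion

**(4.1) Norms and correlations.** For polynomials $F=\sum F_kx^k$ and $H=\sum H_kx^k$ in $x_1,\dots,x_m$, let
$$\langle F,H\rangle_w=\sum_k w(k)\,k!\,F_k\overline{H_k}.$$
Let $\ell_j=\sum_iu_{ji}x_i$ and $\ell^N=\prod_j\ell_j^{N_j}$. With a state $s$ we associate the Hermitian form
$$[f,g]_s=\sum_Np_N\,\langle f\ell^N,\,g\ell^N\rangle_w .$$
The series converges absolutely, because $N!\,p_N$ is bounded and $w$ decays geometrically. The coefficient of $x^k$ in $\ell^N$ is $\operatorname{per}U_{N,k}/k!$, so $Z(s)=[1,1]_s$.

The form is linear in each $p_j$ and in each $w_i$. The value $[f,f]_s$ is non-decreasing in the coefficients of $p_j$ and in the values of $w_i$. We use both facts repeatedly, also for $p_j$ and $w_i$ that are not labels.

On the space of linear forms $f$ in $x_1,\dots,x_m$, we define the Euclidean norm
$$\|f\|_s^2=[f,f]_s/Z(s).$$
We denote the dual norm on linear functionals by $\|\cdot\|_s$ as well. The algorithm never computes these norms.

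We consider four families of functionals, all depending on $s$:
$$Q_i(f)=\frac{[f,x_i]_s}{Z(s)},\qquad R_j(f)=\frac{[f,\ell_j]_s}{Z(s)},\qquad K_j(f)=\frac{[f,\ell_j]_{s'}}{Z(s)},$$
$$V_i(f)=\frac1{Z(s)}\sum_Np_N\langle\partial_i(f\ell^N),\ell^N\rangle_w .$$
Here $\partial_i=\partial/\partial x_i$, and $s'$ is obtained from $s$ by replacing $p_j$ with its derivative. We write $R_j[s]$ and so on when the state needs to be named. The definition of $\ell_j$ and the product rule give
$$R_j=\sum_i\overline{u_{ji}}\,Q_i\qquad\text{and}\qquad V_i=\partial_i+\sum_ju_{ji}K_j . \tag{4.1.1}$$
To close the system, we express $K_j$ through $R_j$ and $Q_i$ through $V_i$, evaluated at neighboring states.

**(4.2) Flips.** An *output flip* changes one entry of a regular label $p_j$ of length $M$. It replaces a factor $t+d$ by $t+\tilde d$, where $\{d,\tilde d\}=\{\beta M/2,\,3\beta M/2\}$. An *input flip* changes a label $w_i$ with $i\le n$. It replaces the factor $k+d$ by $k+\tilde d$, where $\{d,\tilde d\}=\{b/2,\,3b/2\}$.

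Let $\tilde s$ be the flipped state and let $\rho=Z(\tilde s)/Z(s)$. A flip changes every $[f,f]_s$ by a factor between $1/3$ and $3$. Hence
$$\frac13\le\rho\le3,\qquad \frac13\|\cdot\|_s\le\|\cdot\|_{\tilde s}\le3\|\cdot\|_s,\qquad \mathbf P_h(\tilde s)=\rho\,\mathbf P_h(s). \tag{4.2.1}$$

We treat both kinds of flips together, in the following notation.

- For an output flip, $F=R_j$, $\ y=\ell_j$, $\ \mu=F(y)$ and $\Lambda=1$.
- For an input flip, $F=V_i$, $\ y=x_i$, $\ \mu=F(y)-1$ and $\Lambda=3/b$.

We write $\tilde\mu$ for the value of $\mu$ at $\tilde s$, and we let
$$\nabla F=\frac{\rho F[\tilde s]-F[s]}{\tilde d-d}.$$

**(4.3) Lemma.** *For every flip, we have $\mu\ge0$ and*
$$\rho=\frac{\tilde d+\mu}{d+\tilde\mu},\qquad \|F\|_s\,\|y\|_s\le\Lambda\,(d+\mu). \tag{4.3.1}$$
*Furthermore, the following identities hold.*

1. *If $p_j=e^t$, then $K_j=R_j$.*
2. *If $p_j$ is regular of length $M$, then $K_j$ is the sum of $\nabla R_j$ over the $M$ flips of $p_j$.*
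3. *Let $p_j$ be exceptional. Let $s^\circ$ be obtained from $s$ by replacing $p_j$ with the regular label $t+\beta/2$, and let $\rho$ correspond to the flip of that label in $s^\circ$. Then*
$$K_j[s]=\frac{K_j[s^\circ]}{\kappa},\qquad\text{where}\quad\kappa=\frac{Z(s)}{Z(s^\circ)}=1-\Bigl(\frac12-\frac\delta\beta\Bigr)(\rho-1).$$
4. *We have $Q_i=aV_i$ for $i>n$ and $Q_i=aV_i+a\nabla V_i$ for $i\le n$.*

*Proof.* For an output flip, $\mu Z(s)$ is the value of $Z$ with $p_j$ replaced by $tp_j$. For an input flip, it is the value of $Z$ with $w_i(k)$ replaced by $kw_i(k)$. Hence $\mu\ge0$. The formula for $\rho$ follows from
$$(t+d)\,\tilde p_j=(t+\tilde d)\,p_j\qquad\text{and}\qquad(k+d)\,\tilde w_i=(k+\tilde d)\,w_i .$$

For an output flip, we have $\|R_j\|_s=\|\ell_j\|_s=\sqrt\mu$, which gives the inequality in (4.3.1).

For an input flip, let $\omega_k$ be the fraction of $Z(s)$ that comes from the terms with $k_i=k$. Then $\sum_k k\,\omega_k=\mu$. Since $d\le1$,
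$$\|x_i\|_s^2=\sum_k\omega_k\,(k+1)\frac{w_i(k+1)}{w_i(k)}\le a\Bigl(\mu+1+\frac1d\Bigr)\le\frac{2a(d+\mu)}{d^2}.$$
Next, with $e_i$ the $i$-th standard basis vector,
$$\langle\partial_iH,\ell^N\rangle_w=\sum_k w(k)\,(k+e_i)!\,H_{k+e_i}\,\overline{(\ell^N)_k}.$$
We put $H=f\ell^N$, sum over $N$ with the weights $p_N$, and apply the Cauchy–Schwarz inequality. This gives
$$\|V_i\|_s^2\le\sum_k\omega_k\,(k+1)\frac{w_i(k)}{w_i(k+1)}=\frac1a\sum_k\omega_k\frac{(k+1)(k+d)}{k+1+d}\le\frac{d+\mu}{a}.$$
Since $d\ge b/2$, the inequality in (4.3.1) follows.

Part (1) is immediate. Part (2) holds because $p_j'$ is the sum of $(\tilde p_j-p_j)/(\tilde d-d)$ over the flips of $p_j$. In Part (3), the polynomials $t+\delta$ and $t+\beta/2$ have the same derivative, and the formula for $\kappa$ follows from the linearity of $Z$ in $p_j$.

Finally, $Z(s)Q_i$ is obtained from $Z(s)V_i$ by replacing $w_i(k)$ with $w_i(k+1)$. The shifted function equals $aw_i$ for $i>n$ and $aw_i+a(\tilde w_i-w_i)/(\tilde d-d)$ for $i\le n$. This proves Part (4). ∎

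**(4.4) The iteration.** Suppose that we have arbitrary estimates $\widehat F[s]$ and $\widehat F[\tilde s]$ at the two ends of a flip. We compute estimates of $\mu$ and $\tilde\mu$ by the formulas of Section 4.2, taking real parts and replacing negative values by $0$. We substitute them into the formula for $\rho$ in (4.3.1) and let $\hat\rho$ be the point of $[1/3,\,3]$ nearest to the result. We then put
$$\widehat{\nabla F}=\frac{\hat\rho\,\widehat F[\tilde s]-\widehat F[s]}{\tilde d-d}.$$

We start with $\widehat R^{\,0}_j[s]=0$ for all $j$ and $s$. Given $\widehat R^{\,r}$ at all states, we define in turn:

- $\widehat K$, by Parts (1)–(3) of Lemma 4.3;
- $\widehat V$, by (4.1.1);
- $\widehat Q$, by Part (4) of Lemma 4.3;
- $\widehat R^{\,r+1}$, by (4.1.1).

Throughout, $\hat\rho$ and $\widehat{\nabla F}$ take the place of $\rho$ and $\nabla F$.

The norms of the functionals have no uniform bound, and the errors need not be small at any particular state. The next lemma nevertheless gives a linear bound on the error after a flip.

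**(4.5) Lemma.** *For a flip, let*
$$\Delta=\|\widehat F[s]-F[s]\|_s+\|\widehat F[\tilde s]-F[\tilde s]\|_{\tilde s}.$$
*Then*
$$\|\widehat{\nabla F}-\nabla F\|_s\le\frac{37\Lambda\Delta}{|\tilde d-d|}.$$
*For an output flip, we also have $|\hat\rho-\rho|\le 7\Delta/\sqrt\beta$.*

*Proof.* Write $\rho=X/Y$ with $X=\tilde d+\mu$ and $Y=d+\tilde\mu$, and let $\widehat X,\widehat Y>0$ be the estimates. Since $\rho\in[1/3,\,3]$, the number $\hat\rho$ lies between $\rho$ and $\widehat X/\widehat Y$. If $\hat\rho>\rho$, then $\hat\rho\widehat Y\le\widehat X$, and so
$$(\hat\rho-\rho)Y=\hat\rho Y-X\le\hat\rho\,(Y-\widehat Y)+(\widehat X-X).$$
The case $\hat\rho<\rho$ is symmetric. Using (4.2.1), we get
$$|\hat\rho-\rho|\,Y\le|\widehat X-X|+3|\widehat Y-Y|\le3\Delta\,\|y\|_{\tilde s}.$$
Note that $Y$ is the true denominator and not its estimate. Since $Y\ge(\tilde d+\tilde\mu)/3$,
$$|\hat\rho-\rho|\le\frac{9\Delta\,\|y\|_{\tilde s}}{\tilde d+\tilde\mu}. \tag{4.5.1}$$

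By (4.3.1) at the state $\tilde s$, we have $|\hat\rho-\rho|\,\|F[\tilde s]\|_{\tilde s}\le9\Lambda\Delta$. Therefore,
$$\|\hat\rho\,\widehat F[\tilde s]-\rho F[\tilde s]\|_s\le3\,(3\Delta+9\Lambda\Delta)\le36\Lambda\Delta,$$
and the first claim follows. The second follows from (4.5.1), since for an output flip $\|y\|_{\tilde s}=\sqrt{\tilde\mu}$ and $\tilde d\ge\beta/2$. ∎

**(4.6) Proposition.** *If $c$ is small enough, then for all $0\le h\le m$ and $r\ge0$,*
$$\mathbf E_h\sum_{j=1}^m\bigl\|\widehat R^{\,r}_j[s]-R_j[s]\bigr\|_s^2\ \le\ m\,2^{-r},$$
*where $\mathbf E_h$ is the expectation with respect to $\mathbf P_h$.*

*Proof.* Denote the left hand side by $\mathcal E(\widehat R^{\,r})$, and define $\mathcal E(\widehat K)$, $\mathcal E(\widehat V)$ and $\mathcal E(\widehat Q)$ in the same way.

The number $Z(s)\|R_j\|_s^2$ is the value of $Z$ with $p_j$ replaced by $tp_j$. Summing over the labels by (3.4.1) and (3.5.1), and using $te^t=\sum_N N\,t^N/N!$, we get $\mathbf E_h\|R_j\|_s^2=\mathbf EN_j$. Hence $\mathcal E(\widehat R^{\,0})\le m$ by (3.2.1).

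At each state, the maps (4.1.1) act on the errors by unitary matrices, and $\|\cdot\|_s$ is a Euclidean norm. Hence
$$\mathcal E(\widehat V)=\mathcal E(\widehat K)\qquad\text{and}\qquad\mathcal E(\widehat R^{\,r+1})=\mathcal E(\widehat Q). \tag{4.6.1}$$

The flip of a fixed input label, or of a fixed entry of a label $p_j$ of fixed length, is an involution on the set $S$ of states where it is defined. By (4.2.1),
$$\sum_{s\in S}\mathbf P_h(s)\,\Delta^2\le8\sum_{s\in S}\mathbf P_h(s)\,\|\widehat F[s]-F[s]\|_s^2. \tag{4.6.2}$$

*Inputs.* Here $|\tilde d-d|=b$ and $\Lambda=3/b$. Part (4) of Lemma 4.3, Lemma 4.5 and (4.6.2) give
$$\mathcal E(\widehat Q)\le C\,\frac{a^2}{b^4}\,\mathcal E(\widehat V). \tag{4.6.3}$$

*Unread and regular outputs.* If $p_j=e^t$, then $K_j$ has the same error as $R_j$. If $p_j$ has length $0$, then $\widehat K_j=K_j=0$. If $p_j$ is regular of length $M\ge1$, then $|\tilde d-d|=\beta M$. So $\|\widehat K_j-K_j\|_s$ is at most $37/\beta$ times the average of $\Delta$ over the $M$ flips. By convexity and (4.6.2), all these cases together contribute at most $C\beta^{-2}\mathcal E(\widehat R^{\,r})$ to $\mathcal E(\widehat K)$.

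*Exceptional outputs.* Let $s^\circ$ and $\kappa\le 1$ be as in Part (3) of Lemma 4.3, and let $\Delta$ refer to the flip of $p_j$ in $s^\circ$. Since $\hat\rho\le3$, the estimate of $\kappa$ satisfies $\hat\kappa\ge2\delta/\beta\ge\beta$. By Lemma 4.5,
$$|\hat\kappa-\kappa|\le\frac{4\Delta}{\sqrt\beta}\qquad\text{and}\qquad\|\widehat K_j[s^\circ]-K_j[s^\circ]\|_{s^\circ}\le\frac{37\Delta}{\beta}.$$
Let $s'$ have $p_j$ replaced by $1$. By monotonicity, $[f,f]_{s'}\le(2/\beta)[f,f]_{s^\circ}$ and $[\ell_j,\ell_j]_{s'}\le Z(s)$. The Cauchy–Schwarz inequality then gives $\|K_j[s^\circ]\|_{s^\circ}^2\le2\kappa/\beta$. From
$$\widehat K_j[s]-K_j[s]=\frac1{\hat\kappa}\Bigl(\widehat K_j[s^\circ]-K_j[s^\circ]-\frac{\hat\kappa-\kappa}{\kappa}K_j[s^\circ]\Bigr),$$
we conclude that
$$\|\widehat K_j[s]-K_j[s]\|_{s^\circ}^2\le\frac{C\Delta^2}{\beta^4\kappa}.$$

It remains to pass to the norm of $s$. Coefficientwise, $t+\beta/2\le\beta^{-1}(t+\delta)$. Hence $\|f\|_{s^\circ}^2\le(\kappa/\beta)\|f\|_s^2$ for linear forms, and dually $\|\cdot\|_s^2\le(\kappa/\beta)\|\cdot\|_{s^\circ}^2$ for functionals. Thus
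$$\|\widehat K_j[s]-K_j[s]\|_s^2\le C\beta^{-5}\Delta^2 .$$

This bound is worse than the one for regular labels, but the exceptional label is rare. By Lemma 3.4 and (3.5.1), we have $\mathbf P_h(s)\le6\beta^3\,\mathbf P_h(s^\circ)$. For each $j$, the map $s\mapsto s^\circ$ is injective. By (4.6.2), the exceptional labels also contribute at most $C\beta^{-2}\mathcal E(\widehat R^{\,r})$ to $\mathcal E(\widehat K)$.

Combining these bounds with (4.6.1), (4.6.3) and (3.1.1), we obtain
$$\mathcal E(\widehat R^{\,r+1})\le C\,\frac{a^2}{b^4\beta^2}\,\mathcal E(\widehat R^{\,r})\le16\,Cc^4\,\mathcal E(\widehat R^{\,r}).$$
We choose $c$ so that $16\,Cc^4\le1/2$. ∎

## 5. Sampling the clicks

If $\eta\le\epsilon/m$, then with probability at least $1-\epsilon$ no photon survives, and we just output independent dark counts. We therefore assume that $\eta>\epsilon/m$.

Let $L\ge2$ be the smallest integer such that $4m\beta^L\le\epsilon$. Let $r$ be the smallest integer such that $m2^{-r}\le\beta^{6L}$. Since $1/\beta\le(m/\epsilon)^{2/9}$, both $L$ and $r$ are $O(\ln(m/\epsilon))$.

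Let $s$ be a state in the support of $\mathbf P_{h-1}$. The conditional distribution $\pi$ of $N_h$ given $s$ is
$$\pi_N=\frac{Z(s\text{ with }p_h\text{ replaced by }t^N/N!)}{Z(s)},\qquad N=0,1,\dots$$
For a regular label $\sigma$ of length $L$, let $s_\sigma$ be obtained from $s$ by setting $p_h=p_\sigma$.

**(5.1) Lemma.** *From the $2^L$ functionals $\widehat R_h^{\,r}[s_\sigma]$, one can compute in $m\,2^{O(L)}$ time a distribution $\hat\pi$ on $\{0,\dots,L\}$ whose total variation distance from $\pi$ has expectation at most $3\beta^L$ with respect to $\mathbf P_{h-1}$.*

*Proof.* Let $q_\sigma=Z(s_\sigma)/(L!\,Z(s))$. We write $t^N$ as a product of $N$ factors $t$ and $L-N$ factors $1$, and substitute
$$t=\frac32\Bigl(t+\frac{\beta L}2\Bigr)-\frac12\Bigl(t+\frac{3\beta L}2\Bigr),\qquad 1=\frac1{\beta L}\Bigl(t+\frac{3\beta L}2\Bigr)-\frac1{\beta L}\Bigl(t+\frac{\beta L}2\Bigr).$$
This gives explicit numbers $\xi_{N\sigma}$ such that, for $N\le L$,
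$$\pi_N=\sum_\sigma\xi_{N\sigma}\,q_\sigma\qquad\text{and}\qquad\sum_\sigma|\xi_{N\sigma}|\le\frac{L!}{N!}\,2^N\Bigl(\frac2{\beta L}\Bigr)^{L-N}\le\Bigl(\frac2\beta\Bigr)^L. \tag{5.1.1}$$

By Lemma 3.4, the conditional probability of the label $\sigma$ given $s$ is $\lambda(p_\sigma)\,L!\,q_\sigma\ge3^{-L}q_\sigma$. Consider any flip of $p_h$ in $s_\sigma$, and compute $\hat\rho$ from $\widehat R^{\,r}$. Lemma 4.5, (4.6.2) and Proposition 4.6 give
$$\mathbf E_{h-1}\,q_\sigma|\hat\rho-\rho|\le C\,3^L\beta^{-1/2}\sqrt{m2^{-r}}\le C\,3^L\beta^{3L-1/2}. \tag{5.1.2}$$

Fix a label $\sigma_0$ of length $L$ and join it to each $\sigma$ by a fixed path of at most $L$ flips. The product of the ratios $\rho$ along the path is $q_\sigma/q_{\sigma_0}$. Let $\hat g_\sigma$ be the product of their estimates. We replace the factors one at a time, keeping the true ratios at the beginning of the path. Since all $\hat\rho\le3$, (5.1.2) gives
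$$\mathbf E_{h-1}\,|q_{\sigma_0}\hat g_\sigma-q_\sigma|\le C\,L\,9^L\beta^{3L-1/2}.$$

Let $v_N=\max\{0,\ \sum_\sigma\xi_{N\sigma}\hat g_\sigma\}$ for $N\le L$, and let $v_N=0$ for $N>L$. By (5.1.1) and (3.2.1),
$$\mathbf E_{h-1}\|q_{\sigma_0}v-\pi\|_1\le2\beta^L+C\,L(L+1)\,18^L\beta^{2L-1/2}\le3\beta^L,$$
because $L\ge2$ and $\beta$ is small.

We let $\hat\pi=v/\|v\|_1$, choosing $\hat\pi$ arbitrarily if $v=0$. In both cases, $\|\hat\pi-\pi\|_1\le2\|q_{\sigma_0}v-\pi\|_1$. The unknown factor $q_{\sigma_0}$ does not enter the computation. ∎

**(5.2) Proof of Theorem 1.2.** The algorithm is as follows.

1. Draw the input labels independently, with probabilities proportional to $\sum_kw_i(k)$. Set all $p_j=e^t$.
2. For $h=1,\dots,m$, compute $\hat\pi$ for the current state and draw $N$ from it. Draw the label $p_h=p$ with probability $\lambda(p)\,p^{(N)}(0)$, and discard $N$. If the label would have length greater than $3L$, stop with an arbitrary output.
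3. Declare the $j$-th detector silent with probability $\lambda_0(p_j)/\lambda(p_j)$, independently for all $j$. Then add independent dark counts to raise $\nu_0$ to $\nu$.

With $\pi$ in place of $\hat\pi$ and without stopping, the state after $h$ steps has distribution $\mathbf P_h$. By Lemmas 3.2 and 3.4, the output of this exact process has distribution $\mathcal D(U,n,\eta,\nu)$.

Given $N\le L$, Lemma 3.4 shows that the labels of length $M>3L$ have total probability at most
$$\frac{(\beta M)^{M-N}}{(M-N)!}\le(5\beta)^{M-N}.$$
The sum of these bounds over all $M>3L$ is at most $\beta^L$.

We couple the algorithm with the exact process step by step. By Lemma 5.1, the probability that they first differ at the $h$-th step is at most $4\beta^L$. The total variation error is therefore at most $4m\beta^L\le\epsilon$.

It remains to bound the running time. To compute all $\widehat R_j^{\,r+1}$ at one state, we need $\widehat V$ at that state and at its $n$ input flips. Each of these requires $\widehat R^{\,r}$ at no more than $3Lm+1$ states, and no label longer than $3L$ ever appears. Hence one evaluation of $\widehat R^{\,r}$ takes $(mL)^{O(r)}$ time. The algorithm makes $m2^L$ such evaluations, for a total time of $(m/\epsilon)^{O(\ln(m/\epsilon))}$. ∎

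**(5.3) Proof of Theorem 1.3.** Let $\eta=\|G\|^2$, which we may assume to be positive, and let $\nu=\min_j\nu_j$. The contraction $G/\sqrt\eta$ is the upper left block of an $(m+n)\times(m+n)$ unitary matrix $U$.

By the master theorem, the coefficient of $\prod_{i\in S}t_i$ in $\det(I+T\Pi)^{-1}$ is $(-1)^{|S|}$ times the permanent of the principal submatrix of $\Pi$ on $S$. For $J\subset\{1,\dots,m\}$, the upper left $n\times n$ block of the projection $\Pi$ in (3.2.3) is $G_J^*G_J/\eta$. Hence, under $\mathcal D(U,n,\eta,\nu)$, all detectors in $J$ are silent with probability
$$(1-\nu)^{|J|}\operatorname{per}(I-G_J^*G_J).$$
We sample from $\mathcal D(U,n,\eta,\nu)$ by Theorem 1.2, discard the last $n$ detectors, and add independent dark counts to raise $\nu$ to $\nu_j$ at the $j$-th detector. ∎
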